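\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\den}{den}

\title{Completeness of the Bethe ansatz for periodic TASEP and ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Bethe ansatz for the periodic totally asymmetric simple exclusion process (TASEP) is complete for all numbers of sites and particles, with no genericity assumption.
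At zero fugacity every physical solution of the Bethe equations is simple, the Bethe vectors form a basis, and the Markov matrix is diagonalizable.
This strengthens a theorem of Iwao and Motegi, which counts the solutions with multiplicity.
The proof is arithmetic: a multiple solution would produce a non-zero algebraic integer all of whose conjugates have modulus less than one.
For an arbitrary fugacity we determine the Jordan form of the deformed Markov matrix.
We also treat the partially asymmetric process, where Jordan blocks can occur even at zero fugacity.
For every fugacity and every ratio of hopping rates that is not a root of unity, we show that the joint eigenspaces of the transfer matrices are one-dimensional and correspond bijectively to the solutions of a Wronskian form of the Bethe equations.
As applications, we prove the multiplet formulas of Golinelli and Mallick and the simplicity of the transfer matrix spectrum of the periodic XXZ chain away from roots of unity.
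\end{abstract}

\maketitle

\section{Introduction}

The asymmetric simple exclusion process (ASEP) with $N$ particles on a ring of $L$ sites is a basic example of a Markov process solvable by the Bethe ansatz \cite{GS}.
The method produces eigenvectors of the Markov matrix from solutions of a system of algebraic equations.
The completeness problem asks whether all $\binom LN$ states are accounted for in this way.
Perturbation arguments often settle it for generic parameters, but they say nothing about a prescribed value, such as the value $\gamma=0$ of the fugacity at which the matrix generates the stochastic process.

For the isotropic spin chain, the problem was solved by Mukhin-Tarasov-Varchenko \cite{MTV}; see also \cite{Ta,CLV}.
For the XXZ chain, which is gauge equivalent to the ASEP, completeness is known for generic inhomogeneities and twist \cite{TV}.
Rim\'anyi-Tarasov-Varchenko \cite[Section 13]{RTV} described the Bethe algebra through a discrete Wronskian when the anisotropy is an indeterminate.
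For the homogeneous periodic chain, a criterion for physical solutions was proposed in \cite{BGJN}.
The recent paper \cite{JLMT} describes its completeness as supported by numerical tests, and announces work on the elliptic chain at generic anisotropy.

In the totally asymmetric case (TASEP), Golinelli-Mallick \cite{GM} derived formulas for spectral degeneracies from a hypothesis on the labeling of the solutions, and Prolhac \cite{Pr} formulated the Bethe equations on a compact Riemann surface.
The closest work to ours is that of Iwao-Motegi \cite{IM}.
They proved on this surface that there are $\binom LN$ physical solutions counted with multiplicity, and hence exactly $\binom LN$ for generic $\gamma$ \cite[Theorem 2.7, Corollary 2.8]{IM}.
Their statements on eigenvectors \cite[Section 6.2]{IM} are conditional on the absence of coincidences among the Bethe roots, so that the case $\gamma=0$ was left undecided.
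For the associated five-vertex model, Gorbounov-Korff \cite{GK} established completeness with the twist as a formal or small parameter.

For the periodic ASEP, the preprint of Brattain-Do-Saenz \cite{BDS} gives completeness outside an unspecified finite set of hopping rates.
Iwao \cite{Iw} recently obtained the expected number of solutions, with multiplicity, for a generic hopping rate.

In this paper we work at prescribed values of the parameters. We prove the following.
\begin{enumerate}
\item For the TASEP at $\gamma=0$ and all $L,N$, the physical solutions are simple and their Bethe vectors form a basis (Theorem \ref{thm:complete}).
The same holds for any other $\gamma$ unless $\ee^{L\gamma}$ is an algebraic number whose denominator divides $L^L$ and exceeds both $L$ and $(L/N)^N$ (Theorem \ref{thm:arith}).
\item For the TASEP at every $\gamma\in\CC$, a solution of multiplicity $m$ gives a single Jordan block of size $m$ if its eigenvalue is non-zero, and $m$ blocks of size one otherwise (Theorem \ref{thm:jordan}).
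\item For the ASEP at every $\gamma\in\CC$ and every non-zero ratio $t$ of hopping rates that is not a root of unity, the joint eigenspaces of the transfer matrices are lines, indexed by the solutions of an explicit Wronskian relation (Theorem \ref{thm:asep}).
This covers all positive $t\ne1$.
\end{enumerate}
Examples \ref{ex:jordan} and \ref{ex:asep} show that the first assertion in (1) extends neither to all real $\gamma$ nor to all positive $t$.

The main new ingredient is the use of Galois conjugation in (1).
It moves a given solution into a region where the Jacobian of the Bethe equations is non-zero for an elementary reason.
For (3) we follow the plan of \cite{MTV}, which is to identify the space of states with the algebra of functions on a fiber of a Wronski map.
The additional difficulty is that this map degenerates when $\ee^{L\gamma}\in\{1,t,\dots,t^L\}$, a set containing both the stochastic point and the periodic XXZ chain of even length.
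We show that the spectral variety nevertheless remains smooth there.

Section 2 rewrites the TASEP equations in terms of pairs of polynomials.
Section 3 contains the arithmetic argument, and Section 4 passes from solutions to eigenvectors.
Section 5, which is independent of Sections 2--4, deals with the ASEP.
Two applications are given in Section 6, and the appendix supplies a lemma on generic parameters.

\subsection{Notations}
We fix integers $L>N\ge1$ and put
\[
g=\ee^{L\gamma},\qquad \rho=N/L,\qquad \xi=1-\rho .
\]
Let $\Omega$ be the set of $N$-element subsets of $\ZZ/L\ZZ$ and let $V=\CC^\Omega$.
The deformed Markov matrix acts on $f\in V$ by
\begin{equation}\label{eq:markov}
(\MM f)(n)=\sum_{n'}\bigl(\ee^{\gamma}f(n')-f(n)\bigr)+t\sum_{n''}\bigl(\ee^{-\gamma}f(n'')-f(n)\bigr).
\end{equation}
Here $n'$ (resp.\ $n''$) runs over the configurations obtained from $n$ by moving one particle one step to the right (resp.\ left) onto an empty site.
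The TASEP is the case $t=0$, which is assumed in Sections 2--4.

The denominator $\den(\alpha)$ of an algebraic number $\alpha$ is the positive generator of the ideal of all $d\in\ZZ$ such that $d\alpha$ is an algebraic integer.

\section{Bethe equations and pairs of polynomials}

\subsection{An affine model of the Riemann surface}

In the conventions of \cite{IM}, the Bethe equations and the eigenvalue are
\begin{equation}\label{eq:bethe}
\frac{z_i^N}{(1-z_i)^L}=(-1)^{N+1}g\prod_{j=1}^Nz_j\quad(i=1,\dots,N),
\qquad E=\sum_{j=1}^N\frac{z_j}{1-z_j}.
\end{equation}
In the variable $x=1/(1-z)$, the function $z^N/(1-z)^L$ becomes the polynomial
\begin{equation}\label{eq:F}
F(x)=x^{L-N}(x-1)^N,\qquad \frac{F'(x)}{F(x)}=\frac{L(x-\xi)}{x(x-1)}.
\end{equation}
Put $c^\ast=F(\xi)=(-\rho)^N\xi^{L-N}$.
For $w\neq0,c^\ast$ the roots of $F-w$ are simple.
The polynomial $F-c^\ast$ has the double root $\xi$, and its other roots are simple.

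Let $Y$ be the affine scheme of pairs $(Q,P)$ of monic polynomials of degrees $N$ and $L-N$ such that
\begin{equation}\label{eq:Y}
w:=F-PQ\ \text{ is independent of }x,\qquad G:=(-1)^NP(1)Q(0)\neq0 .
\end{equation}
The use of such a complementary polynomial $P$ goes back to Pronko-Stroganov \cite{PS}; see also \cite[Section 7.1]{IM}.
We write $x_1,\dots,x_N$ for the roots of $Q$ and set
\[
z_j=\frac{x_j-1}{x_j},\qquad v=\prod_jz_j=\frac{Q(1)}{Q(0)},\qquad E=\sum_j(x_j-1).
\]
Then $w,G,v,E$ are regular functions on $Y$.

\begin{lemma}\label{lem:Y}
\begin{enumerate}
\item The only point of $Y$ with $w=0$ is $p_0=((x-1)^N,x^{L-N})$, and $G(p_0)=1$.
\item $Y$ is a smooth curve. If $P$ and $Q$ are coprime, $w$ is a local coordinate. Otherwise $\xi$ is a simple root of $Q$, and the root $x_1$ near $\xi$ is a local coordinate.
\item On $Y$ we have
\begin{equation}\label{eq:G}
w=(-1)^{N+1}Gv,\qquad G^N=(x_1\cdots x_N)^L .
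\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from $PQ=F$, $P(1)\ne0$ and $Q(0)\ne0$.

(2) Multiplication of two monic polynomials is locally biholomorphic at a coprime pair, since its Jacobian is the resultant up to sign.
This settles the coprime case.
In the other case $w\ne0$ by (1), so $w=c^\ast$ and $\xi$ is a simple root of both $P$ and $Q$.
Write $Q=(x-x_1)Q_1$ locally.
Since $Q_1$ is prime to $x-x_1$ and to $P$, we may use $x_1$ and the coefficients of $H=Q_1P$ as coordinates on the space of all pairs.
In these coordinates $Y$ is the graph $H=(F(x)-F(x_1))/(x-x_1)$.

(3) We have $Gv=(-1)^NP(1)Q(1)=(-1)^{N+1}w$.
The product of the equations $x_j^Lz_j^N=w$ then gives $(x_1\cdots x_N)^Lv^N=G^Nv^N$.
This proves the second identity for $w\ne0$, and it is clear at $p_0$.
\end{proof}

A point of $Y$ over $w\ne0,c^\ast$ is a choice of $N$ roots of $F-w$.
Hence the smooth compactification $X$ of $Y$ is the Riemann surface of \cite{Pr,IM}, and $w:X\to\PP^1$ has degree $\binom LN$.

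\begin{lemma}\label{lem:degree}
On each connected component of $X$, the functions $G$ and $w$ have the same degree.
On $X\setminus Y$, the function $G$ takes only the values $0$ and $\infty$.
\end{lemma}

\begin{proof}
Near a point where $w$ is finite, the coefficients of $P$ and $Q$ are bounded and therefore holomorphic.
So $G$ is finite at this point, and the point lies in $Y$ unless $G=0$.
At a pole of $w$ all $x_j$ tend to infinity, so $v=1$.
By \eqref{eq:G}, $G$ and $w$ thus have the same polar divisor.
\end{proof}

By \eqref{eq:G}, the function $h=v/w$ used in \cite{IM} equals $(-1)^{N+1}/G$.
The \emph{physical Bethe roots} in the sense of \cite{IM} are therefore the points $p\in Y$ with $G(p)=g$, and the \emph{multiplicity} $m_p$ is the order of vanishing of $G-G(p)$ at $p$.
The point $p_0$, at which all $z_j$ vanish, is the steady state and occurs only for $g=1$.
Lemma \ref{lem:degree} recovers the count of \cite[Theorem 2.7]{IM}:
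\begin{equation}\label{eq:count}
\sum_{G(p)=g}m_p=\binom LN .
\end{equation}

\begin{example}[The curve for $(L,N)=(4,2)$]\label{ex:42}
Here $F=(x^2-x)^2$ and $Y$ has two components.
On the first, $Q=x^2-x-u$ and $P=x^2-x+u$, so that $G=-u^2$ and $E=-1$.
On the second, $E$ is a coordinate and
\[
Q=x^2-(E+2)x+\tfrac12(E+1)(E+2),\qquad P(x)=Q(1-x),\qquad G=\tfrac14(E+1)^2(E+2)^2 .
\]
The equation $G=1$ has six simple solutions, with $E=-1,\,-1,\,0,\,-3,\,(-3\pm\sqrt{-7})/2$.
\end{example}

\subsection{Differentials of $G$ and $E$}

For $w\neq0,c^\ast$ put
\begin{equation}\label{eq:S}
S=\frac1N\sum_{j=1}^N\frac{x_j-1}{x_j-\xi}=1-\sum_{j=1}^N\frac1{Lx_j-(L-N)} .
\end{equation}
This quantity is familiar as a factor of the norm of a Bethe vector \cite{MSS}, \cite[Section 6.2]{IM}.
For computations similar to the following, compare \cite{Pr}.

\begin{lemma}\label{lem:diff}
\begin{enumerate}
\item For $w\ne0,c^\ast$ we have $dG/G=S\,dw/w$.
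\item On $Y\setminus\{p_0\}$ we have
\begin{equation}\label{eq:dE}
dE=\frac EL\,\frac{dw}{w}+\rho\xi\,\frac{dG}G .
\end{equation}
\item If $m_p\ge2$, then $w(p)\ne0$ and $w$ is a local coordinate at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:G} and \eqref{eq:F},
\[
\frac{dG}G=\frac LN\sum_j\frac{dx_j}{x_j},\qquad dx_j=\frac{x_j(x_j-1)}{L(x_j-\xi)}\,\frac{dw}w .
\]
This gives (1).
Summing the second formula over $j$ and writing $x_j=(x_j-\xi)+\xi$, we get $dE=(E/L+\rho\xi S)\,dw/w$.
Hence \eqref{eq:dE} holds for $w\ne0,c^\ast$, and by continuity for $w=c^\ast$.

For (3), suppose first that $P$ and $Q$ are not coprime at $p$.
Then $dw=F'(\xi)\,dx_1=0$ at $p$, and $dx_j=dw/F'(x_j)=0$ for $j\ge2$.
Thus $dG/G=L\,dx_1/(N\xi)\neq0$.

It remains to exclude $p_0$.
Differentiating $PQ=F-w$ with respect to $w$ at $p_0$ gives $x^{L-N}\dot Q\equiv-1$ modulo $(x-1)^N$.
Since $\deg\dot Q<N$,
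\[
\dot Q(x)=-\sum_{k=0}^{N-1}\binom{L-N+k-1}{k}(1-x)^k .
\]
So $\dot Q(0)\neq0$, and $G^N=((-1)^NQ(0))^L$ shows that $dG\ne0$ at $p_0$.
\end{proof}

\section{Simplicity of the Bethe roots}

We call a point $p\in Y$ \emph{degenerate} if $m_p\ge2$ or $w(p)=c^\ast$.
We call $g$ \emph{exceptional} for $(L,N)$ if $g=G(p)$ for some degenerate $p$.
By Lemma \ref{lem:diff}, $p$ is degenerate if and only if
\begin{equation}\label{eq:degenerate}
w=c^\ast,\qquad\text{or}\qquad w\ne0,c^\ast\ \text{ and }\ S=0 .
\end{equation}
We estimate $w$ first for the usual absolute value and then for the non-archimedean ones.
Put
\[
\kappa=\max\{\rho^{-N},\xi^{-(L-N)}\}.
\]
With $n=\min\{N,L-N\}$ we have $\kappa\ge(L/n)^n\ge2^{n-1}L/n\ge L$.

\begin{lemma}\label{lem:arch}
At a degenerate point, $0<|w|<1/\kappa$.
\end{lemma}

\begin{proof}
This is clear for $w=c^\ast$, so assume the second alternative in \eqref{eq:degenerate}.
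Let $\mathbb D$ be the closed disc having the segment $[\xi,1]$ as a diameter.
For $x\notin\mathbb D$,
\[
\operatorname{Re}\frac{x-1}{x-\xi}=\frac{|x-\frac{1+\xi}2|^2-(\frac\rho2)^2}{|x-\xi|^2}>0 .
\]
Since $S=0$, some $x_j$ lies in $\mathbb D$.
As $x_j\ne1$, we have $|x_j|<1$ and $|x_j-1|\le\rho$.
Hence $|w|=|F(x_j)|<\rho^N$.

The particle-hole map
\[
(Q,P)\mapsto\bigl((-1)^{L-N}P(1-x),\,(-1)^NQ(1-x)\bigr)
\]
is an isomorphism from $Y$ onto the curve for $(L,L-N)$.
It preserves $G$, hence $m_p$, and it multiplies both $w$ and $c^\ast$ by $(-1)^L$.
So it preserves degeneracy, and the bound just proved gives $|w|<\xi^{L-N}$.
\end{proof}

\begin{lemma}\label{lem:nonarch}
Let $\|\cdot\|$ be a non-archimedean absolute value on the field $\CC$, and let $p\in Y$.
Then $\max\{1,\|w\|\}=\max\{1,\|G\|\}$ at $p$.
If $\|L^LG\|>1$, then $p$ is not degenerate.
\end{lemma}

\begin{proof}
We have $\|F(x)\|\le1$ for $\|x\|\le1$, and $\|F(x)\|=\|x\|^L$ for $\|x\|>1$.
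If $\|w\|\le1$, it follows that all $\|x_j\|\le1$, and $\|G\|\le1$ by \eqref{eq:G}.
If $\|w\|>1$, every root $x$ of $F-w$ has $\|x\|^L=\|w\|$, and \eqref{eq:G} gives $\|G\|=\|w\|$.

If $\|L^LG\|>1$, we are in the second case, and $\|Lx\|>1\ge\|L-N\|$ for every root $x$ of $F-w$.
So $\xi$ is not a root, that is, $w\ne c^\ast$.
The second expression in \eqref{eq:S} gives $\|S-1\|<1$, so $S\ne0$.
\end{proof}

\begin{thm}\label{thm:arith}
If $g$ is exceptional for $(L,N)$, then $g$ is algebraic, $\den(g)$ divides $L^L$, and
\[
\den(g)>\kappa\ge L .
\]
In particular, $g=1$ is never exceptional.
\end{thm}

\begin{proof}
A complex number $\alpha$ is an algebraic integer if and only if $\|\alpha\|\le1$ for every non-archimedean absolute value on $\CC$.
Indeed, any other $\alpha$ has $\|\alpha\|>1$ for some such absolute value on $\QQ(\alpha)$, and this extends to $\CC$.

Let $p$ be a degenerate point with $G(p)=g$, and put $w=w(p)$.
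By Lemma \ref{lem:nonarch}, $L^Lg$ is an algebraic integer.
So $g$ is algebraic and $d=\den(g)$ divides $L^L$.
The same lemma gives $\|dw\|\le\max\{\|d\|,\|dg\|\}\le1$ for every $\|\cdot\|$.
Therefore $dw$ is an algebraic integer, and it is non-zero by \eqref{eq:degenerate}.

The conditions \eqref{eq:Y} and \eqref{eq:degenerate} are defined over $\QQ$.
Hence every field automorphism of $\CC$ sends $p$ to a degenerate point of $Y$.
By Lemma \ref{lem:arch}, all conjugates of $dw$ have modulus less than $d/\kappa$.
Their product is a non-zero rational integer, so $d/\kappa>1$.
\end{proof}

\section{Bethe vectors}

\subsection{Completeness for the TASEP}

For $n=(n_1,\dots,n_N)\in\ZZ^N$, consider the usual Bethe wave function
\begin{equation}\label{eq:psi}
\psi(n)=\frac{\det\bigl(x_j^{n_k}z_j^{k-1}\bigr)_{1\le j,k\le N}}{\prod_{i<j}(x_j-x_i)} .
\end{equation}
It is a symmetric Laurent polynomial in the $x_j$, hence a regular function on $Y$.
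With $\epsilon_k$ the $k$-th unit vector, it satisfies
\begin{gather}
\sum_{k=1}^N\bigl(\psi(n+\epsilon_k)-\psi(n)\bigr)=E\,\psi(n),\label{eq:free}\\
\psi(n+\epsilon_k)=\psi(n)\quad\text{if }n_{k+1}=n_k+1,\label{eq:contact}\\
\psi(n_2,\dots,n_N,n_1+L)=G\,\psi(n).\label{eq:periodic}
\end{gather}
It suffices to check these where $w\ne0,c^\ast$.
Equation \eqref{eq:free} holds for each term in the expansion of the determinant.
The difference of the two sides of \eqref{eq:contact} has two equal columns, because $x-1=xz$.
For \eqref{eq:periodic}, multiply the $j$-th row on the left by $z_j$.
The last column becomes $(wx_j^{n_1})_j$, so $v$ times the left side equals $(-1)^{N-1}w\,\psi(n)=Gv\,\psi(n)$.

Let
\[
\mathcal A_g=\CC[Y]/(G-g)=\prod_{G(p)=g}\OO_{Y,p}/(G-g).
\]
The factor at $p$ is isomorphic to $\CC[\varepsilon]/(\varepsilon^{m_p})$.
For $n_1<\dots<n_N<n_1+L$, put
\[
\Psi(n)=\ee^{-\gamma(n_1+\dots+n_N)}\psi(n)\in\mathcal A_g .
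\]
By \eqref{eq:periodic}, this depends only on the configuration $\{n_1,\dots,n_N\}\in\Omega$.
Its value at a physical Bethe root $p$ is the \emph{Bethe vector} $\Psi_p\in V$.
By \eqref{eq:contact} and \eqref{eq:periodic}, blocked particles contribute zero to \eqref{eq:free}.
Hence, as $\mathcal A_g$-valued functions on $\Omega$,
\begin{equation}\label{eq:eigen}
\MM\Psi=E\,\Psi .
\end{equation}

The next statement parallels the description of the five-vertex Bethe algebra in \cite{GK}.
To obtain it at every numerical value of $g$, we use a leading term argument of the kind used for quantum cohomology in \cite{ST}.

\begin{prop}\label{prop:basis}
For every $\gamma\in\CC$, the elements $\Psi(n)$, $n\in\Omega$, form a basis of $\mathcal A_g$.
Thus $\ell\mapsto\ell\circ\Psi$ is an isomorphism $\mathcal A_g^\ast\to V$, which identifies $\MM$ with the transpose of multiplication by $E$.
\end{prop}

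\begin{proof}
Give weight $i$ to the coefficient of $x^{N-i}$ in $Q$ and to that of $x^{L-N-i}$ in $P$.
The algebra $\mathcal A_g$ is the quotient of the polynomial ring in these coefficients by $G-g$ and by the coefficients of $x,\dots,x^{L-1}$ in $PQ-F$.
Up to sign, the parts of highest weight of these $L$ relations are the coefficients of $PQ-x^L$.
The latter are the classical relations for the cohomology ring of the Grassmannian $\mathrm{Gr}(N,L)$.
That ring is spanned by the Schur polynomials
\[
\det(x_j^{n_k})\Big/\prod_{i<j}(x_j-x_i),\qquad 0\le n_1<\dots<n_N\le L-1 .
\]
For such $n$ we have $n_k\ge k-1$, so $\psi(n)$ is a polynomial, and its part of highest weight is this Schur polynomial.
By induction on the weight, these $\psi(n)$ span $\mathcal A_g$.
They form a basis because $\dim\mathcal A_g=\binom LN$ by \eqref{eq:count}.
The last assertion follows from \eqref{eq:eigen}.
\end{proof}

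\begin{thm}\label{thm:complete}
Let $\gamma=0$, or more generally let $g=\ee^{L\gamma}$ be non-exceptional.
Then the Bethe equations \eqref{eq:bethe} have exactly $\binom LN$ physical roots, all of multiplicity one.
In each of them other than the steady state, $z_1,\dots,z_N$ are pairwise distinct.
The corresponding Bethe vectors form a basis of $V$, and $\MM$ is diagonalizable.
\end{thm}

\begin{proof}
The value $g=1$ is non-exceptional by Theorem \ref{thm:arith}.
For non-exceptional $g$, every physical root has $m_p=1$ and $w\ne c^\ast$.
The number of roots now follows from \eqref{eq:count}.
For $p\ne p_0$ the $x_j$ are distinct, since $F-w$ has simple roots.
The evaluations at the physical roots form a basis of $\mathcal A_g^\ast$.
Proposition \ref{prop:basis} carries this basis to the vectors $\Psi_p$, which satisfy $\MM\Psi_p=E(p)\Psi_p$.
\end{proof}

\begin{cor}
For each fixed $g\in\CC^\times$, the conclusions of Theorem \ref{thm:complete} hold for all but finitely many pairs $(L,N)$.
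They hold for all pairs if $g$ is transcendental or an algebraic integer.
\end{cor}

\begin{proof}
By Theorem \ref{thm:arith}, a failure requires $g$ to be algebraic and $L<\den(g)$.
\end{proof}

\subsection{Jordan form for an arbitrary fugacity}

\begin{thm}\label{thm:jordan}
For every $\gamma\in\CC$, the Jordan form of $\MM$ consists of
\begin{itemize}
\item one block of size $m_p$ with eigenvalue $E(p)$, for each physical root $p$ with $E(p)\ne0$, and
\item $m_p$ blocks of size one with eigenvalue $0$, for each physical root $p$ with $E(p)=0$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{prop:basis}, it suffices to examine multiplication by $E$ on $\OO_{Y,p}/(G-g)$, and we may assume $m_p\ge2$.
By Lemma \ref{lem:diff}(3), $dw/w$ is holomorphic and non-zero at $p$, while $dG$ vanishes to order $m_p-1$.
If $E(p)\neq0$, then $dE\ne0$ at $p$ by \eqref{eq:dE}.
So $E-E(p)$ is a local coordinate and acts as a single nilpotent block.
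If $E(p)=0$, choose a local branch of $w^{1/L}$ and write \eqref{eq:dE} as
\[
d\bigl(w^{-1/L}E\bigr)=\rho\xi\,w^{-1/L}\,dG/G .
\]
Then $E$ vanishes to order $m_p$ at $p$, so it acts as zero.
\end{proof}

\begin{example}[A Jordan block for $(L,N)=(4,2)$]\label{ex:jordan}
On the second component in Example \ref{ex:42}, $G-1/64$ has a double zero at $E=-3/2$.
So $\MM$ has a Jordan block of size two at the real fugacity $\gamma=-\frac32\log2$.
In agreement with Theorem \ref{thm:arith}, $64$ divides $4^4$ and exceeds $\kappa=4$.
\end{example}

\section{Partially asymmetric case}

In this section, $t\in\CC^\times$ is not a root of unity.
We assume $N\le L/2$.
This is no restriction for the study of $\MM$, since exchanging particles with holes and reflecting the ring replaces $N$ by $L-N$ in \eqref{eq:markov}.
We write $\Pi_n$ for the space of polynomials of degree at most $n$ in a variable $y$.
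The letters $Q$ and $P$ now denote polynomials in $y$.

\subsection{Transfer matrix and Wronskian relation}

Regard $V$ as the $N$-particle subspace of $(\CC^2)^{\otimes L}$.
In the basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle$, the $R$-matrix of the stochastic six-vertex model is
\[
R(y)=\begin{pmatrix}1-ty&0&0&0\\0&t(1-y)&1-t&0\\0&(1-t)y&1-y&0\\0&0&0&1-ty\end{pmatrix}.
\]
For $a=(a_1,\dots,a_L)\in(\CC^\times)^L$, put
\[
R_{01}(a_1y)\cdots R_{0L}(a_Ly)=\begin{pmatrix}A(y)&B(y)\\C(y)&D(y)\end{pmatrix}_0,\qquad
\phi(y)=\prod_{i=1}^L(1-a_iy),
\]
and let $T(y)=T(y;a)$ be the restriction of $A(y)+gD(y)$ to $V$.
By the Yang-Baxter equation, the coefficients of $T(y)$ commute.
Their joint eigenvalues are polynomials $\Lambda\in\Pi_L$.
For $a=\mathbf 1=(1,\dots,1)$, the matrix $\MM$ is conjugate by a diagonal matrix to
\begin{equation}\label{eq:logder}
-(1-t)\,T'(1)T(1)^{-1}-Lt .
\end{equation}

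Following \cite{PS}, we introduce the Wronskian
\[
W(Q,P)=g\,Q(y)P(y/t)-t^NQ(y/t)P(y)
\]
and consider the equation
\begin{equation}\label{eq:W1}
W(Q,P)=\phi,\qquad Q\in\Pi_N,\quad P\in\Pi_{L-N}.
\end{equation}
It forces $\deg Q=N$, and when counting its solutions we take $Q$ monic.
If \eqref{eq:W1} holds, direct substitution shows that $\Lambda=g^2Q(ty)P(y/t)-t^{2N}Q(y/t)P(ty)$ satisfies
\begin{align}
\Lambda(y)Q(y)&=t^N\phi(ty)Q(y/t)+g\,\phi(y)Q(ty),\label{eq:TQ}\\
\Lambda(y)P(y)&=g\,\phi(ty)P(y/t)+t^N\phi(y)P(ty).\label{eq:TP}
\end{align}
For any $Q\neq0$, let $\Lambda_Q$ be the rational function defined by \eqref{eq:TQ}.
For $a=\mathbf 1$, evaluating \eqref{eq:TQ} at the roots $z_i$ of $Q$ gives, with denominators cleared, the Bethe equations
\[
\Bigl(\frac{1-tz_i}{1-z_i}\Bigr)^L=g\prod_{j\ne i}\frac{tz_i-z_j}{z_i-tz_j},
\]
which reduce to \eqref{eq:bethe} at $t=0$.

When $g\in\{1,t,\dots,t^L\}$, equation \eqref{eq:W1} has to be supplemented.

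\begin{defi}
A non-zero $Q\in\Pi_N$ is \emph{admissible} if \eqref{eq:W1} holds for some $P$, or if there is an integer $k$ such that $g=t^k$, $y^{k-N}Q\in\Pi_{L-N}$, and
\begin{equation}\label{eq:W2}
W(Q,P)+\lambda\,y^{k-N}Q(y)Q(y/t)=\phi
\end{equation}
for some $\lambda\in\CC$ and some Laurent polynomial $P\in\Pi_{L-N}+y^{k-N}\Pi_N$.
\end{defi}

The condition $y^{k-N}Q\in\Pi_{L-N}$ forces $0\le k\le L$.
The extra term in \eqref{eq:W2} amounts to allowing a logarithm in $P$, as was done for the periodic XXZ chain in \cite{BGJN}.

\begin{thm}\label{thm:asep}
Let $a=\mathbf 1$, so that $\phi=(1-y)^L$, and let $\gamma\in\CC$ be arbitrary.
\begin{enumerate}
\item The map $Q\mapsto\Lambda_Q$ is a bijection from the admissible polynomials, taken up to scalars, onto the joint eigenvalues of $T(y)$.
\item Every joint eigenspace is a line. It is a limit of lines spanned by Bethe vectors for nearby values of $(a,g)$.
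\item Suppose that $g\ne t^k$ for all integers $k$ with $N<k<L-N$. Then the multiplicity of a solution $(Q,P)$ of \eqref{eq:W1} equals the dimension of the generalized eigenspace of $\Lambda_Q$.
\item For $\gamma=0$, equation \eqref{eq:W1} has exactly $\binom LN-1$ solutions counted with multiplicity. The only further admissible polynomial is $y^N$, which gives the eigenvalue $0$ of $\MM$.
\end{enumerate}
\end{thm}

\begin{example}[A Jordan block at zero fugacity for $(L,N)=(4,2)$]\label{ex:asep}
Multiplicities cannot be omitted in (4).
For $\gamma=0$, the functions with $f(\{i,i+1\})=(-1)^i\alpha$ and $f(\{i,i+2\})=(-1)^i\beta$ form an invariant plane.
On it $\MM$ acts by
\[
\begin{pmatrix}-(1+t)&1-t\\-2(1-t)&-2(1+t)\end{pmatrix}.
\]
This is not diagonalizable when $(1+t)^2=8(1-t)^2$, for instance at $t=(9-4\sqrt2)/7$.
\end{example}

The rest of this section proves Theorem \ref{thm:asep}. We begin with three lemmas.

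\begin{lemma}\label{lem:kernel}
Let $Q\ne0$ and $P$ be Laurent polynomials.
\begin{enumerate}
\item If $P\neq 0$, then $W(Q,P)=0$ if and only if $g=t^k$ and $P\in\CC\,y^{k-N}Q$ for some integer $k$.
\item If $g=t^k$ and the left side of \eqref{eq:W2} vanishes, then $\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $P/Q=\sum_jh_jy^j$ at $y=0$. Then
\begin{equation}\label{eq:laurent}
\frac{W(Q,P)}{Q(y)Q(y/t)}=\sum_j(gt^{-j}-t^N)h_jy^j .
\end{equation}
The factor $gt^{-j}-t^N$ vanishes exactly when $g=t^{N+j}$, which happens for at most one $j$.
Both claims follow.
\end{proof}

\begin{lemma}\label{lem:unique}
Fix $\phi$, $g$ and $\Lambda$.
The solutions $Q\in\Pi_N$ of \eqref{eq:TQ} form a space of dimension at most one.
The same holds for the solutions $P\in\Pi_{L-N}$ of \eqref{eq:TP}, unless $g=t^k$ with $N<k<L-N$.
\end{lemma}

\begin{proof}
As in the previous proof, a rational function $f$ with $f(ty)\in\CC f(y)$ is a monomial, and it is constant if $f(ty)=f(y)$.
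For linearly independent $U_1,U_2\in\Pi_n$, the polynomial
\[
H(y)=U_1(y)U_2(y/t)-U_1(y/t)U_2(y)
\]
is therefore non-zero. It satisfies $H(0)=0$ and $\deg H\le2n-1$.

If $U_1,U_2\in\Pi_N$ solve \eqref{eq:TQ}, then $t^N\phi(ty)H(y)=g\,\phi(y)H(ty)$.
So $H=cy^m\phi$ with $m\ge1$, which contradicts $2N\le L$.
If $U_1,U_2\in\Pi_{L-N}$ solve \eqref{eq:TP}, then $g\,\phi(ty)H(y)=t^N\phi(y)H(ty)$.
So $H=cy^m\phi$ with $g=t^{N+m}$ and $1\le m\le L-2N-1$.
\end{proof}

The third lemma is a form of the known generic completeness \cite{TV}.
Appendix \ref{app} proves it in our conventions.

\begin{lemma}\label{lem:generic}
For $(a,g)$ in a non-empty Zariski open set, equation \eqref{eq:W1} has exactly $\binom LN$ solutions, and their polynomials $\Lambda_Q$ are distinct.
For each of them, the Bethe vector $B(z_1)\cdots B(z_N)|0\cdots0\rangle$ formed with the roots of $Q$ is a non-zero eigenvector of $T(y)$ with eigenvalue $\Lambda_Q$.
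\end{lemma}

We call such parameters, and the corresponding pairs $(\phi,g)$, \emph{generic}.

\subsection{Smoothness of the spectral variety}

We first make the transfer matrix a function of $\phi$ rather than of $a$.
Let $\sigma$ be the flip of $\CC^2\otimes\CC^2$, and let $r_i(u)$ be $R(u)\sigma/(1-tu)$ acting on the sites $i$ and $i+1$.
Then $r_i(1)=1$ and $r_i(u)r_i(1/u)=1$.
Let $s_i$ exchange $a_i$ and $a_{i+1}$.
By the Yang-Baxter equation, the operators $f(a)\mapsto r_i(a_{i+1}/a_i)f(s_ia)$ define an action of the symmetric group on germs at $\mathbf 1$ of holomorphic $\operatorname{End}(V)$-valued functions, and
\[
T(y;a)\,r_i(a_{i+1}/a_i)=r_i(a_{i+1}/a_i)\,T(y;s_ia).
\]
Let $\Gamma(a)$ be the average of the constant function $1$ under this action.
Then $\Gamma(\mathbf 1)=1$ and $\Gamma(a)=r_i(a_{i+1}/a_i)\Gamma(s_ia)$.
Hence $\widetilde T=\Gamma^{-1}T\,\Gamma$ is symmetric in $a$, and so it is a holomorphic function of $g$ and the coefficients of $\phi$.

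Fix $g_0\in\CC^\times$ and put $b_0=((1-y)^L,g_0)$.
Let $\UU$ be a small ball around $b_0$ in the $(L+1)$-dimensional space of pairs $(\phi,g)$ with $\phi\in\Pi_L$ and $\phi(0)=1$.
We choose it so that $\widetilde T$ is defined, $\deg\phi=L$ and $g\ne0$ on $\UU$, and so that $g$ avoids $\{1,t,\dots,t^L\}\setminus\{g_0\}$.
Put
\[
\Sigma=\{(\phi,g,\Lambda)\in\UU\times\Pi_L\;;\;\Lambda\text{ is a joint eigenvalue of }\widetilde T(y)\text{ at }(\phi,g)\}.
\]
The joint eigenvalues of commuting matrices vary continuously, as one sees by simultaneous unitary triangularization.
So $\Sigma$ is the closure of its part over generic parameters.
The projection $\Sigma\to\UU$ is proper with finite fibers, and its generic fiber has $\binom LN$ points.

\begin{prop}\label{prop:smooth}
$\Sigma$ is a complex submanifold of $\UU\times\Pi_L$ of dimension $L+1$.
Its fiber over $b_0$ consists of the $\Lambda_Q$ with $Q$ admissible.
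\end{prop}

\begin{proof}
Let $Z=\PP(\Pi_N)\times\PP(\Pi_{L-N})\times\CC^\times$, with points $([Q],[P],g)$.
We construct a manifold $\YY$ over $\UU$ in two cases, and then embed it with image $\Sigma$.

\emph{Case 1: $g_0\ne t^k$ for $N<k<L-N$.}
Let $K\subset Z$ be the subscheme defined by the coefficients of $W(Q,P)$.
By Lemma \ref{lem:kernel}, its underlying set is the disjoint union of the projective spaces
\[
K_k=\{([Q],[y^{k-N}Q],t^k)\;;\;Q\in\Pi_N,\ y^{k-N}Q\in\Pi_{L-N}\},\qquad 0\le k\le L .
\]
For $g=t^k$, polarizing the identity $W(Q,y^{k-N}Q)=0$ gives $W(\dot Q,y^{k-N}Q)=-W(Q,y^{k-N}\dot Q)$.
So the differential of $W$ at a point of $K_k$ is
\begin{equation}\label{eq:dW}
dW(\dot Q,\dot P,\dot g)=W(Q,\dot P-y^{k-N}\dot Q)+\dot g\,t^{N-k}y^{k-N}Q(y)Q(y/t).
\end{equation}
By Lemma \ref{lem:kernel}, this vanishes only if $\dot g=0$ and $\dot P-y^{k-N}\dot Q\in\CC\,y^{k-N}Q$, that is, only on vectors tangent to $K_k$.
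Thus $K$ is a smooth subscheme.

The closure of the graph of $[W]:Z\setminus K\to\PP(\Pi_L)$ is the blow-up of $Z$ along $K$, so it is smooth.
Its fiber over a point of $K$ is the projectivized image of \eqref{eq:dW}.
Let $\YY$ be the open subset of this closure lying over $\UU$, where we identify $\phi$ with $[\phi]$.
The points of $\YY$ off the exceptional divisor are the solutions of \eqref{eq:W1}.
By \eqref{eq:dW}, the points on it correspond to the polynomials $Q$ that are admissible through \eqref{eq:W2}.

\emph{Case 2: $g_0=t^k$ with $N<k<L-N$.}
Let $\Pi'\subset\Pi_{L-N}$ consist of the polynomials without a $y^k$ term.
For $Q$ monic of degree $N$ we have $\Pi_{L-N}=\Pi'\oplus\CC\,y^{k-N}Q$.
Let $\mathcal D_{Q,g}:\Pi'\oplus\CC\to\Pi_L$ send $(P,\lambda)$ to the left side of \eqref{eq:W2}.
For $g\ne g_0$, \eqref{eq:laurent} shows that this is $W(Q,\cdot):\Pi_{L-N}\to\Pi_L$ up to an isomorphism of the source.
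By Lemma \ref{lem:kernel}, $\mathcal D_{Q,g}$ is injective for all values of $g$ on $\UU$, including $g_0$.
Its images therefore form a holomorphic vector bundle of rank $L-N+1$ over the space of pairs $(Q,g)$.
Put
\[
\YY=\{(Q,\phi,g)\;;\;Q\text{ monic of degree }N,\ (\phi,g)\in\UU,\ \phi\in\operatorname{Im}\mathcal D_{Q,g}\}.
\]
This is open in the level set $\phi(0)=1$ of a fiberwise linear function on the bundle.
So it is a manifold of dimension $L+1$, on which $g$ is a submersion.
Since $k+N<L$, comparison of degrees in \eqref{eq:W2} shows that admissible polynomials have degree $N$.
Hence the fiber of $\YY$ over $b_0$ again consists of the admissible polynomials.

\emph{The embedding.}
In both cases, the part of $\YY$ where $g\ne g_0$ is dense, and it is identified with an open subset of the irreducible variety $Z$.
Hence the points over generic parameters are dense in $\YY$.
Multiplication by $Q$ is an injective linear map $\Pi_L\to\Pi_{L+N}$.
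The right side of \eqref{eq:TQ} lies in its image on a dense subset of $\YY$, and therefore everywhere.
We obtain a holomorphic map
\[
\iota=(\phi,g,\Lambda_Q):\YY\to\UU\times\Pi_L .
\]
By Lemma \ref{lem:generic} and density, $\iota(\YY)\subset\Sigma$.
In Case 1, \eqref{eq:TP} holds on all of $\YY$ by density as well.

Conversely, any $(\phi,g,\Lambda)\in\Sigma$ is a limit of points $\iota(\eta_\nu)$ with $\eta_\nu$ over generic parameters.
In Case 1, a subsequence of $\eta_\nu$ converges in $\YY$, by compactness of the projective spaces.
In Case 2 we may assume $[Q_\nu]\to[Q]$, and it suffices to show that $d=\deg Q$ equals $N$.
Comparing leading coefficients in \eqref{eq:TQ}, first for $Q_\nu$ and then for $Q$, we find
\[
t^L+gt^N=t^{L+N-d}+gt^d,\qquad\text{that is,}\qquad(t^{N-d}-1)(t^L-gt^d)=0 .
\]
If $d<N$, then $g=t^{L-d}$ with $L-N<L-d\le L$, which is excluded on $\UU$.
Thus $\iota(\YY)=\Sigma$ in both cases.

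By Lemma \ref{lem:unique}, at each point of $\Sigma$ the linear system \eqref{eq:TQ} for $Q$ has a one-dimensional space of solutions.
Choose $N$ independent equations from it.
By Cramer's rule, they express $[Q]$ as a holomorphic function of $(\phi,g,\Lambda)$ on a neighborhood of that point in $\UU\times\Pi_L$.
In Case 1 the same applies to $[P]$ and \eqref{eq:TP}.
So $\iota$ is injective, and its inverse extends locally to a holomorphic map on the ambient space.
Hence $\iota$ is an embedding.
\end{proof}

\subsection{Completeness for the ASEP}

We use two facts from commutative algebra \cite[Chapters 19 and 21]{Ei}.
First, by the Auslander-Buchsbaum formula, a finitely generated module over a regular local ring is free if its depth equals the dimension of the ring.
Second, an Artinian quotient of a regular local ring by a system of parameters is Gorenstein, so its socle is one-dimensional.
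This route to a multiplicity one statement is familiar from number theory \cite{Di}.

\begin{proof}[Proof of Theorem \ref{thm:asep}]
Take $g_0=\ee^{L\gamma}$, and note that $\widetilde T=T$ at $b_0$.
Part (1) follows from Proposition \ref{prop:smooth} and Lemma \ref{lem:unique}.

Let $\OO$ be the ring of holomorphic germs on $\UU$ at $b_0$, with maximal ideal $\mathfrak m$.
Let $p$ run over the points of $\Sigma$ above $b_0$.
Each coefficient $\Lambda_i$ of $\Lambda$ is a root of the characteristic polynomial of the corresponding coefficient $\widetilde T_i$.
By Weierstrass division, $\prod_p\OO_{\Sigma,p}$ is therefore the quotient of $\OO[\Lambda_0,\dots,\Lambda_L]$ by the polynomials that vanish on $\Sigma$ near this fiber.
Such a polynomial vanishes on $(\widetilde T_0,\dots,\widetilde T_L)$ for generic parameters, where these matrices are simultaneously diagonalizable, and hence identically.
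So $\prod_p\OO_{\Sigma,p}$ acts on $\OO\otimes V$, with $\Lambda_i$ acting as $\widetilde T_i$.

Write $\OO\otimes V=\bigoplus_p\mathcal V_p$ accordingly.
Then $V_p=\mathcal V_p/\mathfrak m\mathcal V_p$ is the generalized eigenspace belonging to $p$, and it is non-zero.
As a direct summand of a free module, $\mathcal V_p$ is free over $\OO$.
So $L+1$ generators of $\mathfrak m$ form a regular sequence on it.
By Proposition \ref{prop:smooth}, $\OO_{\Sigma,p}$ is regular of dimension $L+1$.
Hence $\mathcal V_p$ is free over $\OO_{\Sigma,p}$, of some rank $r_p\ge1$.

The local degrees $\mu_p=\dim\OO_{\Sigma,p}/\mathfrak m\OO_{\Sigma,p}$ of $\Sigma\to\UU$ add up to $\binom LN$.
On the other hand, $\sum_pr_p\mu_p=\dim V=\binom LN$.
Therefore all $r_p=1$, and
\begin{equation}\label{eq:regular}
V_p\simeq\OO_{\Sigma,p}/\mathfrak m\OO_{\Sigma,p}.
\end{equation}
The maximal ideal of the right side is generated by the $\Lambda_i-\Lambda_i(p)$.
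The joint eigenspace is thus the socle, which is a line.
Approach $p$ by points of $\Sigma$ over generic parameters.
Any limit of the corresponding normalized Bethe vectors is a joint eigenvector, so it spans this line.
This proves (2).

Under the hypothesis of (3) we are in Case 1.
Off the exceptional divisor, the fiber of $\YY\simeq\Sigma$ over $b_0$ is the scheme of solutions of \eqref{eq:W1}.
So (3) follows from \eqref{eq:regular}.

Finally, let $g_0=1$.
Then $K_0$ is the single point $([y^N],[1],1)$.
The map \eqref{eq:dW} is injective on the $(L+1)$-dimensional tangent space, so the exceptional divisor maps isomorphically onto $\PP(\Pi_L)$.
It thus has exactly one point $p$ over $b_0$.
The coefficient of $y^N$ in \eqref{eq:dW} is $\dot g$, and the coefficient of $y^N$ in $(1-y)^L$ is non-zero.
Hence $g-1$ is a local equation of the exceptional divisor at $p$.
So $(\phi,g)$ are local coordinates at $p$, and $\mu_p=1$.
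The other local degrees add up to $\binom LN-1$.
At $p$ we have $\Lambda=(1-ty)^L+t^N(1-y)^L$, for which \eqref{eq:logder} takes the value $0$.
This proves (4).
\end{proof}

\section{Applications}

\subsection{Multiplets of the TASEP}

Let $t=0$, $e=\gcd(L,N)$, $L=eL'$ and $N=eN'$.
For $w\ne0,c^\ast$ we have
\[
F-w=\prod_{u^e=w}F_u,\qquad F_u=x^{L'-N'}(x-1)^{N'}-u .
\]
The set of roots of one factor $F_u$ is called a \emph{package} in \cite{GM}.
The \emph{type} of a point of $Y$ is $(b_0,\dots,b_{L'})$, where $b_i$ is the number of packages containing exactly $i$ roots of $Q$.
It is locally constant, and so extends to a constant on each component of $X$.
The type of $p_0$ has $b_{N'}=e$.

Suppose that $F_u$ divides $Q$ and $F_{u'}$ divides $P$.
Exchanging these factors preserves $G$, because $F_u(0)=F_u(1)$.
It also preserves $E$, because the roots of every package add up to $N'$.
A \emph{multiplet} is a class of physical Bethe roots under such exchanges.
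The following formulas were derived in \cite{GM} from the labeling hypothesis mentioned in the introduction.

\begin{prop}
Let $\gamma=0$, or let $g$ be non-exceptional.
For non-negative integers $b_i$ with $\sum_ib_i=e$ and $\sum_iib_i=N$, the number of multiplets of type $(b_0,\dots,b_{L'})$ is
\[
\frac{e!}{(b_0+b_{L'})!\,b_1!\cdots b_{L'-1}!}\prod_{i=1}^{L'-1}\binom{L'}{i}^{b_i}.
\]
Each of them gives $\binom{b_0+b_{L'}}{b_0}$ eigenvectors of $\MM$ with a common eigenvalue.
Taken over all types, these vectors form a basis of $V$.
\end{prop}

\begin{proof}
On the union of the components of the given type, $w$ has degree $\frac{e!}{b_0!\cdots b_{L'}!}\prod_i\binom{L'}i^{b_i}$.
By Lemma \ref{lem:degree} and Theorem \ref{thm:complete}, this is the number of physical roots of that type, and none of them lies over $c^\ast$.
The members of a multiplet correspond to the choices of $b_{L'}$ full packages among the $b_0+b_{L'}$ packages that are full or empty.
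Dividing gives the formula.
The last assertion is part of Theorem \ref{thm:complete}.
\end{proof}

We do not claim that different multiplets always have different eigenvalues.

\subsection{The periodic XXZ chain}

Let $\Delta=(q+q^{-1})/2$, and take $t=q^2$ and $\ee^\gamma=q$.
Then $g=q^L$, and in terms of Pauli matrices
\[
\MM=\frac q2\sum_{j\in\ZZ/L\ZZ}\bigl(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y+\Delta(\sigma_j^z\sigma_{j+1}^z-1)\bigr).
\]
We obtain an anisotropic counterpart of the theorem of \cite{MTV}.

\begin{cor}
Let $\Delta$ be real and not of the form $\cos\pi r$ with $r\in\QQ$, and let $N\le L/2$.
Then the transfer matrix of the homogeneous periodic XXZ chain has $\binom LN$ distinct joint eigenvalues on $V$, and there are exactly $\binom LN$ admissible polynomials up to scalars.
\end{cor}

\begin{proof}
By Theorem \ref{thm:asep}, it suffices to show that the coefficients of $T(y)$ are simultaneously diagonalizable.
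Put $\mathsf a=1-ty$ and $\mathsf b=q(1-y)$.
The two off-diagonal weights of $R(y)$ occur equally often in a periodic row, and their product is $(1-t)^2y=\mathsf a^2+\mathsf b^2-2\Delta\mathsf a\mathsf b$.

Let $h_j$ be the state of the auxiliary edge between the sites $j$ and $j+1$, with $h_0=h_L$.
The weight of a row, including the twist, is $q^{N-\sum_{j=1}^L(h_j-h_0)}$ times its weight in the symmetric six-vertex model.
Here $h_j-h_0$ is the change in the number of particles on the sites $1,\dots,j$.
So $q^{-N}T(y)$ is conjugate, by a constant diagonal matrix, to the symmetric transfer matrix $T^{\mathrm{sym}}(\mathsf a,\mathsf b)$.

The latter is a homogeneous polynomial in $\mathsf a,\mathsf b$ whose coefficients are commuting real matrices.
Exchanging the incoming and outgoing configurations and replacing each $h_j$ by $1-h_j$ shows that its transpose is $T^{\mathrm{sym}}(\mathsf b,\mathsf a)$.
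Hence the coefficients are commuting normal matrices, and so are simultaneously diagonalizable.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:generic}}\label{app}

The parameters $(a,g)$ for which the assertions hold form a constructible set.
It therefore suffices to prove them on a non-empty open set in the usual topology.
We work near a point with $g=0$ and $a_j/a_i\notin\{1,t\}$ for all $i\neq j$.

For $g$ near $0$, the map $[W]:\PP^N\times\PP^{L-N}\to\PP^L$ is defined everywhere, by forms of bidegree $(1,1)$.
So it is finite of degree $\binom LN$.
At $g=0$, equation \eqref{eq:W1} reads $-t^NQ(y/t)P(y)=\phi$.
It has $\binom LN$ distinct solutions, indexed by the $N$-element subsets $I\subset\{1,\dots,L\}$.
The roots of $Q$ are $1/(ta_i)$ for $i\in I$, and
\[
\Lambda_Q=t^N\prod_{i\in I}(1-a_iy)\prod_{i\notin I}(1-ta_iy).
\]
These polynomials are distinct.
For nearby parameters there are thus exactly $\binom LN$ solutions, the $\Lambda_Q$ are distinct, and each $Q$ has distinct non-zero roots.

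We now use the algebraic Bethe ansatz \cite{KBI}: if $Q$ has distinct non-zero roots $z_1,\dots,z_N$ and $\Lambda_Q$ is a polynomial, then $\Phi=B(z_1)\cdots B(z_N)|0\cdots0\rangle$ satisfies $T(y)\Phi=\Lambda_Q(y)\Phi$.
By continuity, it remains to show that $\Phi\ne0$ at $g=0$.

Let $I=\{i_1<\dots<i_N\}$, and apply the commuting operators $B(1/(ta_{i_k}))$ in the order $k=1,\dots,N$.
We compute the coefficient of the configuration $I$.
In each row the auxiliary line is occupied at the right end and empty at the left end.
The number of particles on the sites $1,\dots,j$ increases by the state of the auxiliary edge between $j$ and $j+1$, so it never decreases.

Suppose that the configuration before step $k$ is $\{i_1,\dots,i_{k-1}\}$.
For $j<i_k$ the above number already has its final value, so all auxiliary edges to the left of $i_k$ are empty.
At the site $i_k$, the vertex with all edges empty has weight $1-ta_{i_k}y=0$.
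So the new particle is deposited there, and the configuration after step $k$ is $\{i_1,\dots,i_k\}$.
The coefficient of $I$ is therefore a single product of weights.
Each of them is of the form $1-t$, $1-a_j/a_i$, $t-a_j/a_i$ or $1-a_j/(ta_i)$ with $j\ne i$, and is non-zero. \qed

\end{document}
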